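\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\teta}{\vartheta}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Convergence for a nonisothermal Cahn-Hilliard equation]
{A short proof of convergence to equilibrium\\
for a nonisothermal viscous Cahn-Hilliard\\
equation with inertial term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the viscous Cahn-Hilliard equation with inertia in a bounded
three-dimensional domain, coupled with heat conduction of Fourier or
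Maxwell-Cattaneo type. For an analytic potential, Grasselli, Petzeltov\'a and
Schimperna showed that every weak solution tends to one steady state at an
algebraic rate. We give a short proof of this theorem. It uses no smoothing
estimate, no compactness of orbits and no infinite-dimensional gradient
inequality. After penalizing finitely many modes the free energy becomes
convex, and we test the equation with the difference between the solution and
the minimizer of the penalized energy. This leaves a differential inequality
for a curve in $\R^n$, to which the classical {\L}ojasiewicz inequality
applies. The rate is obtained in the norm of the phase-space, with the same
exponent.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let a binary mixture fill a smooth bounded domain $\Omega\subset\R^3$, and
denote by $\teta$, $\q$ and $\chi$ its relative temperature, heat flux and
order parameter. Rapid nonisothermal phase separation is modeled in \cite{GPS}
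by the system
\begin{equation}
\label{SYS}
\begin{cases}
(\teta+\chi)_t+\nabla\cdot\q=0,\\
\sigma\q_t+\q=-\nabla\teta,\\
\chi_{tt}+\chi_t-\Delta(-\Delta\chi+\alpha\chi_t+\phi(\chi)-\teta)=0,
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. The function $\phi$ is the derivative of a
potential, typically a double well, and $\alpha>0$ is the viscosity. The heat
flux obeys the Fourier law if $\sigma=0$ and the Maxwell-Cattaneo law if
$\sigma>0$. As in \cite{GPS}, the coefficient of $\chi_{tt}$ and the measure of
$\Omega$ are taken to be one. The normal components of $\q$, of $\nabla\chi$
and of the gradient of the chemical potential vanish on $\partial\Omega$, and
\begin{equation}
\label{IC}
\teta(0)=\teta_0,\qquad \sigma\q(0)=\sigma\q_0,\qquad
\chi(0)=\chi_0,\qquad \chi_t(0)=\chi_1 .
\end{equation}

Grasselli, Petzeltov\'a and Schimperna \cite[Theorem~4.2]{GPS} proved that, when
$\phi$ is real analytic, each weak solution converges to a single state
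$(\teta_\infty,{\mathbf 0},\chi_\infty)$ with
\begin{equation}
\label{STAT}
\begin{cases}
\teta_\infty=\displaystyle\int_\Omega(\teta_0-\chi_1),\qquad
\displaystyle\int_\Omega\chi_\infty=\int_\Omega(\chi_0+\chi_1),\\[2mm]
-\Delta\chi_\infty+\phi(\chi_\infty)\ \text{ is constant in }\Omega,\\
\nabla\chi_\infty\cdot\n=0\quad\text{on }\partial\Omega,
\end{cases}
\end{equation}
and they estimated the speed of convergence in $H^1(\Omega)^*$. Their proof has
four stages. A dissipative estimate bounds the orbit. A splitting of the
solution taken from \cite{PZ}, with higher order estimates, shows that the orbit
is precompact. A {\L}ojasiewicz-Simon inequality is derived from the abstract
theory of \cite{Chi}. Finally, a perturbed energy is used to trap the solution
near one point of its $\omega$-limit set. The scheme goes back to Simon
\cite{Sim} and, for equations of second order in time, to Jendoubi \cite{Je};
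see also \cite{CHJ,HJ}. The gradient inequality, together with higher order
estimates, was later applied to \eqref{SYS} with dynamic boundary conditions in
\cite{CGW}. For the parabolic Cahn-Hilliard equation, the recent paper
\cite{GP} dispenses with regularization, but still goes through precompactness
and the {\L}ojasiewicz-Simon inequality.

Our aim is a more direct proof. If the free energy were strongly convex, one
would test the equation with $\chi-\chi_\infty$ and obtain exponential decay. The
free energy does become strongly convex once we penalize the distance of
finitely many low modes from a given vector $\xi$. Let $U(\xi)$ be the minimizer
and $g(\xi)$ the minimum of the penalized energy. We choose as $\xi(t)$ the low
modes of the solution itself, and we repeat the computation of the convex case
with the moving target $U(\xi(t))$ in place of the equilibrium. The outcome is
\[
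\frac{d}{dt}\big(g(\xi)+Y\big)\le -cY,\qquad |\xi'|^2+|\nabla g(\xi)|^2\le CY,
\]
where $Y$ controls the squared phase-space distance of the solution from the
target. Since $g$ is an analytic function of finitely many variables, the
theorem follows from the classical inequality of {\L}ojasiewicz \cite{Lo}. The
splitting, the higher order estimates, the Fredholm theory and the trapping
argument all disappear, and the cases $\sigma=0$ and $\sigma>0$ are treated
together. Apart from textbook facts on Sobolev spaces, we quote only the
inequality of \cite{Lo} and the analytic inverse function theorem. We do not
revisit the well-posedness and the global attractor of \cite{GPS}.

Several ingredients are borrowed. The function $g$ is a Moreau envelope
\cite{Mo} taken in finitely many directions, and its construction is a variant
of the global Lyapunov-Schmidt reduction of \cite{Am}. The range of $U$ is a
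stationary approximate inertial manifold as in \cite{Ti}. Local reductions, in
which a finite rank projection is added to the gradient, underlie the known
proofs of the {\L}ojasiewicz-Simon inequality \cite{Sim,Chi,HJ}. It is also known
that reductions and envelopes preserve {\L}ojasiewicz exponents \cite{AH,YLP}.
The multiplier for the temperature is the one of \cite{GPS}, and
Lemma~\ref{ODE} is a version of the usual finite length argument
\cite{Lo,HJ}. The step that we have not found elsewhere is the use of the moving
target as a multiplier, which brings the evolution itself, and not only the
gradient inequality, down to finite dimension.

\section{Weak solutions and uniform bounds}

\noindent
We write $H=L^2(\Omega)$, ${\mathbf H}=H^3$ and $V=H^1(\Omega)$. The norm of $H$
and of ${\mathbf H}$ is $\|\cdot\|$, and $\la\cdot,\cdot\ra$ stands for their
inner products and for the duality pairings extending them. For $v\in V^*$ we
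put $\overline v=\la v,1\ra$ and $\widetilde v=v-\overline v$. Let $A=-\Delta$,
with domain
$\D(A)=\{v\in H^2(\Omega):\nabla v\cdot\n=0\text{ on }\partial\Omega\}$. On
functions of zero mean $A$ is positive and has compact inverse. Its powers
define the spaces $V_0^r$ of zero mean elements, with norms
$\|v\|_r=\|A^{r/2}v\|$. Thus $\|v\|_1=\|\nabla v\|$ and
$\|v\|_{-1}=\|\nabla A^{-1}v\|$. We recall that $V\subset L^6(\Omega)$ and
$V_0^2\subset C(\overline\Omega)$.

Throughout the paper $\alpha>0$, $\sigma\ge0$, and $\phi:\R\to\R$ is real
analytic. With $\Phi(y)=\int_0^y\phi$, we assume that there are positive
constants $c_0,c_1,\ell$ such that
\begin{equation}
\label{HYP}
\Phi(y)\ge-c_0,\qquad |\phi''(y)|\le c_1(1+|y|),\qquad \phi'(y)\ge-\ell,
\qquad\forall\,y\in\R .
\end{equation}
These are three of the five standing assumptions of \cite{GPS}; the other two
will not be needed. The second one gives $|\phi'(y)|\le C(1+y^2)$, so that
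$v\mapsto\phi(v)$ is continuous from $V$ to $H$ and bounded on bounded sets.
Moreover, Taylor's formula yields
$-c_0\le\Phi(y\pm1)\le\Phi(y)\pm\phi(y)+C(1+y^2)$, whence
\begin{equation}
\label{growth}
|\phi(y)|\le\Phi(y)+C(1+y^2).
\end{equation}

By a \emph{weak solution} we mean a triplet $(\teta,\q,\chi)$ such that
\begin{gather*}
\teta\in C([0,\infty);H),\qquad
\q\in L^2_{\rm loc}([0,\infty);{\mathbf H}),\qquad
\sigma\q\in C([0,\infty);{\mathbf H}),\\
\chi\in C([0,\infty);V),\qquad
\chi_t\in C([0,\infty);V^*)\cap L^2_{\rm loc}([0,\infty);H),
\end{gather*}
which satisfies \eqref{IC} and, in the sense of distributions,
\[
\begin{cases}
\la(\teta+\chi)_t,v\ra=\la\q,\nabla v\ra,\\
\sigma\q_t+\q=-\nabla\teta,\\
\la\chi_{tt}+\chi_t,w\ra+\la\nabla\chi,\nabla Aw\ra
+\la\alpha\chi_t+\phi(\chi)-\teta,Aw\ra=0,
\end{cases}
\]
for all $v\in V$ and all $w\in\D(A)$ with $Aw\in V$. The trajectories of
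\cite{GPS}, which start from arbitrary data in
$H\times{\mathbf H}\times V\times V^*$, belong to this class. We shall use
nothing about them beyond this definition. From now on a weak solution is
fixed, and $c,C$ are positive constants which may depend on it, but not on time.

Choosing $v=w=1$ we find
\begin{equation}
\label{means}
\overline\chi=m-a,\qquad \overline{\chi_t}=a,\qquad
\overline\teta=\teta_\infty+a,
\end{equation}
where $a(t)=\overline{\chi_1}\,e^{-t}$, $m=\overline{\chi_0}+\overline{\chi_1}$
and $\teta_\infty=\overline{\teta_0}-\overline{\chi_1}$. The zero mean parts
$\theta=\widetilde\teta$ and $u=\widetilde\chi$ solve
\begin{align}
\label{eq1}
&\la\theta_t+u_t,v\ra=\la\q,\nabla v\ra,\qquad\forall\,v\in V_0^1,\\
\label{eq2}
&\sigma\q_t+\q+\nabla\theta={\mathbf 0},\\
\label{eq3}
&A^{-1}(u_{tt}+u_t)+\alpha u_t+Au+\widetilde{\phi(\chi)}=\theta
\qquad\text{in }V_0^{-1}.
\end{align}
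The energy and its dissipation are
\begin{align*}
\E&=\frac12\big(\|\theta\|^2+\sigma\|\q\|^2+\|u_t\|_{-1}^2+\|u\|_1^2\big)
+\int_\Omega\Phi(\chi),\\
D&=\|\q\|^2+\|u_t\|_{-1}^2+\alpha\|u_t\|^2 .
\end{align*}

\begin{lemma}
\label{ENERGY}
The function $\E$ is locally absolutely continuous, $\|u\|_1$ is bounded on
$[0,\infty)$, and
\begin{gather}
\label{energy}
\E'\le-D+Ce^{-t},\\
\label{shift}
\|\phi(m+u)-\phi(\chi)\|+\int_\Omega|\Phi(m+u)-\Phi(\chi)|\le Ce^{-t}.
\end{gather}
\end{lemma}

\begin{proof}
Mollify \eqref{eq1}-\eqref{eq3} in time, and mark mollified functions by a
superscript $h$. By \eqref{eq2}, $\theta^h$ takes values in $V_0^1$. Hence we may
test the three equations with $\theta^h$, $\q^h$ and $u_t^h$, respectively. The
coupling terms cancel in the sum. After integration in time, all the other terms
pass to the limit as $h\to0$, by the regularity of a weak solution. Next,
$\chi(x,\cdot)$ is locally absolutely continuous for almost every $x$, and
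$\phi(\chi)\chi_t$ is integrable on $\Omega\times(0,T)$ for each $T$. Therefore
$\frac{d}{dt}\int_\Omega\Phi(\chi)=\la\phi(\chi),u_t+a\ra$, and we arrive at
\[
\E'+D=a\int_\Omega\phi(\chi).
\]
By \eqref{growth} and the Poincar\'e inequality, the right-hand side is at most
$Ce^{-t}(\E+c_0+1)$. The Gronwall lemma bounds $\E$, hence $\|u\|_1$, and
\eqref{energy} follows. Since $m+u=\chi+a$ and $\chi$ is bounded in
$L^6(\Omega)$, the mean value theorem gives \eqref{shift}.
\end{proof}

\section{Reduced energy and Lyapunov functional}

\noindent
The free energy is the $C^1$ functional on $V_0^1$ given by
\[
E(v)=\frac12\|v\|_1^2+\int_\Omega\Phi(m+v),\qquad
E'(v)=Av+\widetilde{\phi(m+v)} .
\]
Let $X$ be the span of the zero mean eigenfunctions of $A$ with eigenvalue at
most $2\ell$; increasing $\ell$, we may suppose $X\neq\{0\}$. This is a
finite-dimensional Euclidean space, whose $L^2$ norm we denote by $|\cdot|$. If
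$P$ is the orthogonal projection onto $X$, then
\begin{equation}
\label{gap}
\|w\|_1^2-\ell\|w\|^2+\ell|Pw|^2=\|w\|_1^2-\ell\|w-Pw\|^2\ge\frac12\|w\|_1^2,
\qquad\forall\,w\in V_0^1 .
\end{equation}
For $\xi\in X$ we introduce
\[
J_\xi(v)=E(v)+\frac\ell2|Pv-\xi|^2,\qquad g(\xi)=\inf_{v\in V_0^1}J_\xi(v).
\]

\begin{lemma}
\label{RED}
The functional $J_\xi$ has exactly one critical point $U(\xi)$, which is its
minimizer. The maps $U:X\to V_0^2$ and $g:X\to\R$ are real analytic, and
\begin{equation}
\label{grad}
\nabla g(\xi)=\ell\big(\xi-PU(\xi)\big)=E'(U(\xi)).
\end{equation}
For every $v\in V_0^1$, the difference $z=v-U(Pv)$ satisfies
\begin{equation}
\label{key}
\frac14\|z\|_1^2\le E(v)-g(Pv)\le\la E'(v),z\ra,\qquad \nabla g(Pv)=\ell Pz .
\end{equation}
\end{lemma}

\begin{proof}
From $\phi'\ge-\ell$ and \eqref{gap} we get
\begin{equation}
\label{convex}
J_\xi(v+w)\ge J_\xi(v)+\la J_\xi'(v),w\ra+\frac14\|w\|_1^2,
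\qquad\forall\,v,w\in V_0^1 .
\end{equation}
So $J_\xi$ is strongly convex, which proves the first claim. The equation for
$U(\xi)$ reads
\[
F(v):=Av+\widetilde{\phi(m+v)}+\ell Pv=\ell\xi ,
\]
and it shows that $U(\xi)\in V_0^2$, because $\phi(m+U(\xi))\in H$.

On each compact interval we have $|\phi^{(k)}|\le Ck!\,r^{-k}$ for some $r>0$.
Hence $v\mapsto\phi(m+v)$ is analytic on $C(\overline\Omega)$, and
$F:V_0^2\to V_0^0$ is analytic. By \eqref{gap},
$\la F'(v)w,w\ra\ge\frac12\|w\|_1^2$, so the Lax-Milgram lemma shows that
$F'(v):V_0^2\to V_0^0$ is an isomorphism. Now an analytic map between Banach
spaces has an analytic local inverse near any point where its derivative is an
isomorphism \cite[Chapter~4]{BT}. Since the solution of $F(v)=\ell\xi$ is unique,
$U$ is analytic. Differentiating $g(\xi)=J_\xi(U(\xi))$ and using
$J_\xi'(U(\xi))=0$, we obtain \eqref{grad}. In particular $\nabla g$, and with it
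$g$, is analytic.

Finally, for $\xi=Pv$ we have $J_\xi(v)=E(v)$ and $J'_\xi(v)=E'(v)$. The two
inequalities in \eqref{key} follow from \eqref{convex}, applied first at $U(\xi)$
with $w=z$ and then at $v$ with $w=-z$. The identity in \eqref{key} is
\eqref{grad}.
\end{proof}

Along the solution we now set
\[
\xi=Pu,\qquad z=u-U(\xi),\qquad W=E(u)-g(\xi)\ge\frac14\|z\|_1^2,
\]
and
\[
Z=\frac12\big(\|\theta\|^2+\sigma\|\q\|^2+\|u_t\|_{-1}^2\big)+W+e^{-t}.
\]

\begin{proposition}
\label{LYAP}
The curve $\xi$ is bounded and of class $C^1$. There is a locally absolutely
continuous function $Y$, with $\frac12Z\le Y\le CZ$, such that
\begin{equation}
\label{main}
\big(g(\xi)+Y\big)'\le-cY,\qquad |\xi'|^2+|\nabla g(\xi)|^2\le CY .
\end{equation}
\end{proposition}

\begin{proof}
The curve $\xi$ is bounded by Lemma~\ref{ENERGY}, and $\xi'=Pu_t$ is continuous.
As $U'$ is bounded on bounded subsets of $X$, we have, recalling \eqref{key},
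\begin{equation}
\label{speed}
|\xi'|+\|z_t\|_{-1}\le C\|u_t\|_{-1},\qquad |\nabla g(\xi)|^2\le CW .
\end{equation}
Consider
\[
G_1=\sigma\la\q,\nabla A^{-1}\theta\ra,\qquad G_2=\la A^{-1}u_t,z\ra,
\]
which satisfy $|G_1|+|G_2|\le CZ$. To compute their derivatives we mollify as in
Lemma~\ref{ENERGY}, and test \eqref{eq2} with $\nabla A^{-1}\theta^h$ and
\eqref{eq3} with $z^h$.

Equation \eqref{eq1} gives $\|\theta_t\|_{-1}\le\|\q\|+\|u_t\|_{-1}$. Thus, for
any $\sigma\ge0$,
\begin{equation}
\label{G1}
G_1'=-\|\theta\|^2-\la\q,\nabla A^{-1}\theta\ra
+\sigma\la\q,\nabla A^{-1}\theta_t\ra\le-\frac12\|\theta\|^2+CD .
\end{equation}
For the second functional we find
\[
G_2'=-\la E'(u),z\ra+\la A^{-1}u_t,z_t\ra
+\la\theta-A^{-1}u_t-\alpha u_t+\phi(m+u)-\phi(\chi),z\ra .
\]
The first term is at most $-W$ by \eqref{key}, and the second is at most $CD$ by
\eqref{speed}. In the third we use \eqref{shift}, the bound $\|z\|^2\le CW$ and
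the Young inequality. This gives
\begin{equation}
\label{G2}
G_2'\le-\frac12W+C\big(\|\theta\|^2+D+e^{-t}\big).
\end{equation}

For $\delta\in(0,1)$ and $K>0$, define
\[
Y=\E-g(\xi)+\delta G_1+\delta^2G_2+Ke^{-t}.
\]
By \eqref{shift} we have $|\E-g(\xi)-Z|\le Ce^{-t}$, so that
$Y\ge(1-C\delta)Z+(K-C)e^{-t}$. By \eqref{energy}, \eqref{G1} and \eqref{G2},
\[
\big(g(\xi)+Y\big)'\le-(1-C\delta)D-\Big(\frac\delta2-C\delta^2\Big)\|\theta\|^2
-\frac{\delta^2}2W-(K-C)e^{-t}.
\]
Here $C$ does not depend on $\delta$ and $K$. We fix $\delta$ small and $K$
large. Then $\frac12Z\le Y\le CZ$, and the last right-hand side is at most $-cZ$.
Together with \eqref{speed}, this proves \eqref{main}.
\end{proof}

\section{Convergence to stationary states}

\noindent
We call $\rho\in(0,\frac12)$ an \emph{exponent} of $g$ at $\xi_*\in X$ if
\begin{equation}
\label{LOJ}
|g(\zeta)-g(\xi_*)|^{1-\rho}\le L|\nabla g(\zeta)|
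\end{equation}
for some $L>0$ and all $\zeta$ near $\xi_*$. Any smaller positive number is then
an exponent too. The theorem of {\L}ojasiewicz \cite{Lo} states that a real
analytic function on $\R^n$ has an exponent at every point.

\begin{lemma}
\label{ODE}
Let $g:X\to\R$ be real analytic, let $\xi:[0,\infty)\to X$ be a bounded $C^1$
curve, and let $Y>0$ be locally absolutely continuous. If \eqref{main} holds,
then $\xi(t)$ converges to a critical point $\xi_\infty$ of $g$. For every
exponent $\rho$ of $g$ at $\xi_\infty$,
\[
|\xi(t)-\xi_\infty|+Y(t)^{1/2}\le C(1+t)^{-\frac{\rho}{1-2\rho}},
\qquad\forall\,t\ge0 .
\]
\end{lemma}

\begin{proof}
The function $g(\xi)+Y$ is decreasing and bounded below, so it converges, and $Y$
is integrable. Since $|g(\xi)'|\le CY$, also $g(\xi)$ has a limit $g_\infty$. Then
$Y$ has a limit, which must be zero. Thus $M=g(\xi)+Y-g_\infty$ decreases strictly
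to zero.

The limit points of $\xi$ form a compact set on which $g=g_\infty$. Cover it by
finitely many open balls, centered at its points, in which \eqref{LOJ} holds with
a common $\rho$. For large $t$, the point $\xi(t)$ lies in one of these balls and
$Y(t)\le1$, so that
\[
M^{1-\rho}\le|g(\xi)-g_\infty|^{1-\rho}+Y^{1-\rho}\le CY^{1/2}.
\]
Combining this with $M'\le-cY$ we obtain, for large $t$,
\[
-(M^\rho)'\ge cY^{1/2}\ge c|\xi'|,\qquad M'\le-cM^{2-2\rho}.
\]
The first inequality shows that $\xi$ has a limit $\xi_\infty$, with
$|\xi-\xi_\infty|\le CM^\rho$. The second gives $M\le C(1+t)^{-1/(1-2\rho)}$.
From $Y\to0$ we infer $\nabla g(\xi_\infty)=0$, and therefore
\[
Y\le M+|g(\xi)-g(\xi_\infty)|\le M+C|\xi-\xi_\infty|^2\le CM^{2\rho}.
\]
This is the required estimate for large $t$, hence for all $t$. As $\xi_\infty$ is
the only limit point, a single ball suffices in the argument, and $\rho$ can be
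any exponent at $\xi_\infty$.
\end{proof}

We can now prove the convergence theorem.

\begin{theorem}
\label{CONV}
Let $\phi$ be real analytic and satisfy \eqref{HYP}, and let $\alpha>0$,
$\sigma\ge0$. For every weak solution $(\teta,\q,\chi)$ there are a solution
$(\teta_\infty,\chi_\infty)\in\R\times\D(A)$ of \eqref{STAT} and constants
$\rho\in(0,\frac12)$, $C>0$ such that, for all $t\ge0$,
\begin{equation}
\label{rate}
\|\teta(t)-\teta_\infty\|+\sqrt\sigma\,\|\q(t)\|+\|\chi(t)-\chi_\infty\|_V
+\|\chi_t(t)\|_{V^*}\le C(1+t)^{-\frac{\rho}{1-2\rho}} .
\end{equation}
In particular, the $\omega$-limit set of the trajectory is the single point
$(\teta_\infty,{\mathbf 0},\chi_\infty,0)$, the flux being omitted when
$\sigma=0$. One can take in \eqref{rate} any $\rho\in(0,\frac12)$ for which
\begin{equation}
\label{LS}
|E(v)-E(v_\infty)|^{1-\rho}\le L\|E'(v)\|_{-1}
\end{equation}
holds for some $L>0$ and all $v$ in a $V_0^1$-neighborhood of
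$v_\infty=\chi_\infty-m$.
\end{theorem}

\begin{proof}
Proposition~\ref{LYAP} allows us to apply Lemma~\ref{ODE}. Put
$v_\infty=U(\xi_\infty)$ and $\chi_\infty=m+v_\infty$. By \eqref{grad},
$E'(v_\infty)=\nabla g(\xi_\infty)=0$, so \eqref{STAT} holds. Since $U$ is
Lipschitz on bounded sets,
\[
\|u-v_\infty\|_1\le\|z\|_1+\|U(\xi)-U(\xi_\infty)\|_1
\le2W^{1/2}+C|\xi-\xi_\infty| .
\]
The means \eqref{means} differ from their limits by $|a|\le CZ^{1/2}$. As
$Z\le2Y$, the left-hand side of \eqref{rate} is at most
$C(Y^{1/2}+|\xi-\xi_\infty|)$. So \eqref{rate} holds for every exponent of $g$ at
$\xi_\infty$. Finally, $\xi_\infty=Pv_\infty$ by \eqref{grad}, and these exponents
are exactly those of \eqref{LS} (see the Appendix).
\end{proof}

\begin{remark}
Theorem~\ref{CONV} contains \cite[Theorem~4.2]{GPS}, where the rate, with the
exponent of \eqref{LS}, is given for
$\|\teta-\teta_\infty\|_{V^*}+\|\chi-\chi_\infty\|_{V^*}$. The lower bound on
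$\Phi$ is not repeated in the statement of that theorem, but it is in force there
and is used in its proof. It cannot simply be dropped: if $\phi(y)=-ky$, with $k$
larger than the first positive eigenvalue of $A$, then \eqref{SYS} has
exponentially growing solutions.
\end{remark}

\begin{remark}
If $\phi$ is only of class $C^2$, then $U$ is of class $C^1$, and
Proposition~\ref{LYAP} and the first paragraph of the proof of Lemma~\ref{ODE}
remain valid. Hence $Y\to0$. Since $u=U(\xi)+z$, with $\xi$ bounded in $X$, the
orbit is precompact, and by \eqref{grad} its limit points are steady states. This
recovers \cite[Theorem~3.1]{GPS}.
\end{remark}

\section{Appendix}

\noindent
Here we compare the exponents of $g$ and of $E$. The comparison is needed only
for the last assertion of Theorem~\ref{CONV}. It also reproves the
{\L}ojasiewicz-Simon inequality of \cite[Lemma~4.1]{GPS}.

\begin{lemma}
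Let $v_\infty$ be a critical point of $E$ and let $\rho\in(0,\frac12)$. Then
\eqref{LS} holds near $v_\infty$ if and only if $\rho$ is an exponent of $g$ at
$\xi_\infty=Pv_\infty$.
\end{lemma}

\begin{proof}
We have $J'_{\xi_\infty}(v_\infty)=0$, so $v_\infty=U(\xi_\infty)$,
$g(\xi_\infty)=E(v_\infty)$ and $\nabla g(\xi_\infty)=0$. By \eqref{grad}, for
every $\zeta\in X$,
\[
g(\zeta)=E(U(\zeta))+\frac1{2\ell}|\nabla g(\zeta)|^2,\qquad
\|E'(U(\zeta))\|_{-1}\le C|\nabla g(\zeta)| .
\]
If \eqref{LS} holds, we apply it to $v=U(\zeta)$ with $\zeta$ near $\xi_\infty$ and
obtain
\[
|g(\zeta)-g(\xi_\infty)|^{1-\rho}
\le C|\nabla g(\zeta)|+C|\nabla g(\zeta)|^{2-2\rho}\le C|\nabla g(\zeta)| .
\]
Conversely, \eqref{key} gives $\|v-U(Pv)\|_1\le4\|E'(v)\|_{-1}$, and then
\[
0\le E(v)-g(Pv)\le4\|E'(v)\|_{-1}^2,\qquad |\nabla g(Pv)|\le C\|E'(v)\|_{-1}.
\]
If $\rho$ is an exponent of $g$ at $\xi_\infty$, it follows that, for $v$ near
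$v_\infty$,
\[
|E(v)-E(v_\infty)|^{1-\rho}
\le|g(Pv)-g(\xi_\infty)|^{1-\rho}+C\|E'(v)\|_{-1}^{2-2\rho}
\le C\|E'(v)\|_{-1}. \qedhere
\]
\end{proof}

\end{document}
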